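\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\loc}{\operatorname{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Irreducibility and commutators]{Irreducibility and lower bounds for commutators}
\author{Claude}
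\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks

\begin{abstract}
We characterize the bounded operators on $L^2(\R^n)$ whose commutators, of all orders and with complex symbols, satisfy the Bloom lower bounds from $L^p$ to $L^q$ for all $1<p,q<\infty$. The condition involves only indicator symbols, and no kernel is needed. We then find the exact non-degeneracy condition for the usual BMO lower bound in two classes. For a homogeneous kernel, which may be a singular measure or the kernel of an arbitrary bounded homogeneous multiplier, the support must span $\R^n$. For a Dini Calder\'on--Zygmund kernel, no limit of its rescalings may split the space into two non-interacting parts. Kernels satisfying only H\"ormander's condition are also treated. This extends a recent theorem of J.~Li and K.~Li.
\end{abstract}

\maketitle

\section{Introduction}
The commutators of an operator $T$ with a function $b$ on $\R^n$ are
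\[
C_b^1(T)=[b,T]=bT-Tb,\qquad C_b^k(T)=[b,C_b^{k-1}(T)].
\]
We ask which operators $T$ satisfy
\begin{equation}\label{eq:basic}
\|b\|_{\BMO}^k\lesssim \|C_b^k(T)\|_{L^p\to L^p}
\end{equation}
for all complex-valued $b$, and which satisfy its two-weight and off-diagonal versions.

The first results are due to Coifman, Rochberg and Weiss \cite{CRW}, Janson \cite{J} and Uchiyama \cite{U}, for smooth homogeneous kernels. The assumptions were relaxed in \cite{LOR,GLW}, and then by Hyt\"onen \cite{Hyt}, who proved \eqref{eq:basic} for the two classes of kernels recalled below when $k=1$ or $b$ is real. J.~Li and K.~Li \cite{LL} recently obtained \eqref{eq:basic} and its Bloom version on the same classes for all $k$ and complex $b$; see \cite{WW} for a subsequent first order endpoint result. For $k=1$, two-weight $L^p\to L^q$ lower bounds were proved in \cite{HOS} for $p<q$ and in \cite{HLS} for $q<p$. Hilbert transforms along monomial curves lie outside these classes and have required separate geometric arguments. For them the case $k=1$ of \eqref{eq:basic}, left open in \cite{BGLW}, was settled in the plane in \cite{O1,LMO} (see \cite{O2} for $p\ne q$) and in all dimensions by K.~Li and Zeng \cite{LZ}.

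Let us recall the two classes. An $\omega$-Calder\'on--Zygmund kernel satisfies $|K(x,y)|\le C|x-y|^{-n}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-n}
\]
for $|x-x'|<|x-y|/2$, where $\omega$ is increasing and $\omega(0+)=0$. The hypothesis of \cite{Hyt,LL} is one of the following.
\begin{itemize}
\item[(N1)] $K$ is an $\omega$-Calder\'on--Zygmund kernel, and for all $y$ and $r>0$ some $x$ with $|x-y|\ge r$ has $|K(x,y)|\ge (c_0r^n)^{-1}$.
\item[(N2)] $K(x,y)=|x-y|^{-n}\Omega\big(\frac{x-y}{|x-y|}\big)$ with $0\ne\Omega\in L^1(\mathbb S^{n-1})$.
\end{itemize}
Either one provides, for every cube $Q$, a second cube $\widetilde Q$ such that $K$ is close on average to a non-zero constant on $\widetilde Q\times Q$. We replace this property by one that is also necessary.

Our setting is the following. Fix $a_1,\dots,a_n\ge1$ and put
\[
\delta_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad D=a_1+\dots+a_n,\qquad Q_0=(-1,1)^n.
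\]
A \emph{cube} is a set $Q=c+\delta_rQ_0$, and $AQ=c+\delta_{Ar}Q_0$. The cubes are the balls of the metric $\rho(x-y)$, where $\rho(x)=\max_i|x_i|^{1/a_i}$. The classes $\BMO$ and $A_p$ refer to these cubes. The main case is that of the standard dilations $a_1=\dots=a_n=1$; the others are allowed in order to include curves.

We use the bilinear pairing $\langle f,g\rangle=\int fg$. An \emph{operator} $T$ is either a bounded linear operator on $L^2(\R^n)$ or an \emph{off-support form}, that is, a bilinear form $\langle Tf,g\rangle$ defined for $f,g\in L^2$ with disjoint compact supports. Every kernel in (N1) or (N2) defines an off-support form. For bounded measurable sets $U,V$ we let $\|T\|_{U,V}$ be the norm of the form on $L^2(U)\times L^2(V)$, and $\infty$ if it is not defined there. For measurable $b:\R^n\to\C$ we have
\begin{equation}\label{eq:form}
\langle C_b^k(T)f,g\rangle=\sum_{j=0}^k(-1)^j\binom kj\langle T(b^jf),b^{k-j}g\rangle
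\end{equation}
on \emph{test pairs}. These are pairs of bounded, compactly supported functions such that $b$ is bounded on $\{f\ne0\}\cup\{g\ne0\}$, with disjoint supports if $T$ is an off-support form. By $\|C_b^k(T)\|_{L^p(\mu)\to L^q(\lambda)}$ we mean the infimum of the norms of the bounded operators $S:L^p(\mu)\to L^q(\lambda)$ that agree with \eqref{eq:form} on test pairs. This does not exceed the norm of any usual realization of the commutator.

\begin{defn}\label{def:irr}
An operator $T$ is \emph{irreducible} if for every $0<\eps<1/2$ there is $A\ge1$ with the following property. Whenever a cube $Q$ and a measurable set $E\subset\R^n$ satisfy
\begin{equation}\label{eq:cut}
\eps|Q|\le|E\cap Q|\le(1-\eps)|Q|,
\end{equation}
there are sets $U,V\subset AQ$, one contained in $E$ and the other in $E^c$, and functions $|f|\le1_U$, $|g|\le1_V$ such that
\[
\|T\|_{U,V}\le A,\qquad |\langle Tf,g\rangle|\ge|Q|/A.
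\]
\end{defn}

For an $L^2$ bounded operator the bound on $\|T\|_{U,V}$ is automatic. The definition then says, uniformly in location and scale, that $T$ does not nearly commute with a non-trivial indicator function.

The idea is to take for $E$ a level set of $\Re b$. After a small set is discarded, $b(U)$ and $b(V)$ lie in two separated half-planes. There $(b(x)-b(y))^{-k}$ is a Laplace integral of products of a function of $x$ and a function of $y$, so $\langle Tf,g\rangle$ can be recovered from $C_b^k(T)$. Thus we divide by the symbol, whereas the arguments of \cite{J,Hyt,LL} divide by the kernel or by an approximation to it.

To state the result, let $1<p,q<\infty$, $\mu\in A_p$, $\lambda\in A_q$, and define $\alpha$ and $\nu$ by
\[
\alpha=\frac1k\Big(\frac1p-\frac1q\Big),\qquad \nu^{k(1+\alpha)}=\mu^{1/p}\lambda^{-1/q}.
\]
With $M_\nu^\#b(x)=\sup_{Q\ni x}\nu(Q)^{-1}\int_Q|b-\langle b\rangle_Q|$, put
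\[
\|b\|_{\nu,\alpha}=
\begin{cases}
\displaystyle\sup_Q\frac1{\nu(Q)^{1+\alpha}}\int_Q|b-\langle b\rangle_Q|,&p\le q,\\[3mm]
\|M_\nu^\#b\|_{L^{-1/\alpha}(\nu)},&q<p,
\end{cases}
\]
and $\|b\|_{\nu,\alpha}=\infty$ if $b\notin L^1_{\loc}$. These are the quantities in the upper bounds of Lerner, Lorist and Ombrosi \cite{LLO}.

\begin{thm}\label{thm:main}
If $T$ is irreducible, then for all $k\ge1$, $1<p,q<\infty$, $\mu\in A_p$, $\lambda\in A_q$ and all measurable $b:\R^n\to\C$,
\begin{equation}\label{eq:main}
\|b\|_{\nu,\alpha}^k\le C\,\|C_b^k(T)\|_{L^p(\mu)\to L^q(\lambda)},
\end{equation}
where $C$ is independent of $b$ and depends on the weights only through $[\mu]_{A_p}$ and $[\lambda]_{A_q}$.

Conversely, let $T$ be bounded on $L^2$. Suppose that for one $k$ and one pair $q<2<p$ this estimate holds for all $\mu\in A_p$, $\lambda\in A_q$ and all indicator functions $b$. Then $T$ is irreducible.
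\end{thm}

For $p=q$, \eqref{eq:main} is the Bloom bound of \cite{LL}, and for $\mu=\lambda=1$ it reduces further to \eqref{eq:basic}. The next two theorems identify the irreducible operators in concrete classes. For homogeneous kernels and for Dini kernels they show that irreducibility is necessary already for \eqref{eq:basic}.

A \emph{homogeneous kernel} will be a distribution $K$ on $\R^n\setminus\{0\}$ such that
\[
\langle K,\varphi\circ\delta_t\rangle=\langle K,\varphi\rangle\quad\text{and}\quad \wh{\varphi K}\in L^\infty
\qquad\text{for all }t>0,\ \varphi\in C_c^\infty(\R^n\setminus\{0\}).
\]
Its off-support form is $\langle Tf,g\rangle=\langle(\varphi K)*f,g\rangle$, with any $\varphi$ equal to $1$ near $\supp g-\supp f$. There are two basic examples. Every finite complex measure $\Omega$ on $\mathbb S^{n-1}$ gives
\begin{equation}\label{eq:measure}
\langle K,\varphi\rangle=\int_0^\infty\int_{\mathbb S^{n-1}}\varphi(\delta_t\theta)\ud\Omega(\theta)\frac{\ud t}t .
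\end{equation}
Every $m\in L^\infty(\R^n)$ with $m\circ\delta_t=m$ for all $t>0$ gives the kernel $K=\check m|_{\R^n\setminus\{0\}}$ of the Fourier multiplier $T_m$.

\begin{thm}\label{thm:hom}
Let $K$ be a homogeneous kernel, and let $T$ be its off-support form, or $T=T_m$ in the second example. The following are equivalent.
\begin{itemize}
\item[(i)] The support of $K$ spans $\R^n$.
\item[(ii)] $T$ is irreducible.
\item[(iii)] \eqref{eq:main} holds for all $k,p,q,\mu,\lambda$ and $b$.
\item[(iv)] For some $k\ge1$ and $1<p<\infty$, \eqref{eq:basic} holds for all bounded $b$.
\end{itemize}
For $T=T_m$ they fail exactly when $m$ is invariant under the translations along some line.
\end{thm}

No regularity of $m$ is assumed, and $K$ need not be a function anywhere on its support. Condition (i) holds under (N2). For the standard dilations it holds for every measure $\Omega$ in \eqref{eq:measure} that is not carried by a proper linear subspace, including atomic and Cantor type measures. It also holds for the Hilbert transform along a monomial curve with distinct exponents $a_i$. So the lower bound of \cite{LZ} extends to all orders, all exponents and two weights.

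Now take the standard dilations, and let $K$ be an $\omega$-Calder\'on--Zygmund kernel. A \emph{blow-up} of $K$ is a limit, locally uniform off the diagonal, of kernels $r_j^nK(c_j+r_jx,c_j+r_jy)$ with arbitrary $c_j\in\R^n$ and $r_j>0$. A kernel \emph{splits} if it vanishes a.e.\ on $(E\times E^c)\cup(E^c\times E)$ for some $E$ with $|E|>0$ and $|E^c|>0$.

\begin{thm}\label{thm:cz}
Let the dilations be standard.

\textup{(a)} Let $K$ be an $\omega$-Calder\'on--Zygmund kernel, and let $T$ be its off-support form or an $L^2$ bounded operator with kernel $K$. If no blow-up of $K$ splits, then $T$ is irreducible. If some blow-up splits and $\int_0^1\omega(t)\frac{\ud t}t<\infty$, then \eqref{eq:basic} fails for every $k\ge1$ and $1<p<\infty$.

\textup{(b)} Let $T$ be bounded on $L^2$, with a kernel $K$ that is locally integrable off the diagonal. Suppose that there are $C_H<\infty$ and $c_0>1$ such that, for all $y,y'\in\R^n$ and $r>0$,
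\[
\int_{|x-y|>2|y-y'|}|K(x,y)-K(x,y')|\ud x\le C_H,\qquad
\int_{r<|x-y|<c_0r}|K(x,y)|\ud x\ge\frac1{c_0}.
\]
Then $T$ is irreducible.
\end{thm}

The condition in (a) is strictly weaker than (N1); see Remark \ref{rem:N1}. Hence the one-parameter theorem of \cite{LL} is contained in the results above. Part (b) needs no pointwise bound on the kernel and no regularity in $x$. We do not consider the bi-commutators studied in \cite{LL}.

\medskip
\noindent\textbf{Notations and conventions.}
We write $\langle f\rangle_E=|E|^{-1}\int_Ef$, $w(E)=\int_Ew$ and $\wh f(\eta)=\int f(x)e^{-ix\cdot\eta}\ud x$. The maximal operator over cubes is $M$. The relation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the symbols, sets and cubes in question, and $X\sim Y$ means $X\lesssim Y\lesssim X$.

\section{Preliminaries}
We collect the facts about scaling, weights and oscillations that will be used, and then prove the separation lemma on which Theorem \ref{thm:main} rests.

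For $Q=c+\delta_rQ_0$ let $\pi_Q(x)=c+\delta_rx$, and define the rescaled operator $T^Q$ by
\[
\langle T^Qf,g\rangle=r^{-D}\langle T(f\circ\pi_Q^{-1}),g\circ\pi_Q^{-1}\rangle .
\]
The property in Definition \ref{def:irr} for $(T,Q,E)$ is the same as for $(T^Q,Q_0,\pi_Q^{-1}E)$. Replacing $(T,b,\mu,\lambda)$ by $(T^Q,b\circ\pi_Q,\mu\circ\pi_Q,\lambda\circ\pi_Q)$ multiplies both sides of \eqref{eq:main} by $r^{Dk\alpha}$ and preserves the characteristics of the weights.

Here $[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}$. If $w\in A_p$, then $w^{1-p'}\in A_{p'}$ and $M$ is bounded on $L^p(w)$; see \cite{Cal} for general dilations. We put $\sigma=\lambda^{1-q'}\in A_{q'}$, so that $L^{q'}(\sigma)$ is the dual of $L^q(\lambda)$ and
\begin{equation}\label{eq:nu}
\nu^{k(1+\alpha)}=\mu^{1/p}\sigma^{1/q'},\qquad k(1+\alpha)=k-1+\frac1p+\frac1{q'} .
\end{equation}
The geometric mean $G_Q(w)=\exp\langle\log w\rangle_Q$ is multiplicative in $w$. Jensen's inequality gives $G_Q(w)\le\langle w\rangle_Q$, and also $\langle w\rangle_Q\le[w]_{A_p}G_Q(w)$ if $w\in A_p$. The following consequence is standard.

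\begin{lem}\label{lem:weights}
For every cube $Q$,
\[
\mu(Q)^{1/p}\sigma(Q)^{1/q'}\sim\nu(Q)^{k(1+\alpha)}|Q|^{1-k}.
\]
If $F\subset Q$ and $|F|\ge\theta|Q|$ with $0<\theta<1$, then $\nu(Q)\lesssim_\theta\nu(F)$. In particular $\nu$ is doubling.
\end{lem}

\begin{proof}
By \eqref{eq:nu}, $\nu=\mu^{\theta_1}\sigma^{\theta_2}$ with $\theta_1,\theta_2>0$ and $\theta_1+\theta_2\le1$. H\"older's inequality gives
\[
\langle\nu\rangle_Q\le\langle\mu\rangle_Q^{\theta_1}\langle\sigma\rangle_Q^{\theta_2}\lesssim G_Q(\nu)\le\langle\nu\rangle_Q,
\]
which proves the first claim. For the second we may assume $|F|=\theta|Q|$. Jensen's inequality on $F$ and on $Q\setminus F$ yields
\[
\langle\nu\rangle_Q\lesssim G_Q(\nu)\le\langle\nu\rangle_F^\theta\langle\nu\rangle_{Q\setminus F}^{1-\theta}
\le2\Big(\frac{\nu(F)}{\nu(Q)}\Big)^\theta\langle\nu\rangle_Q.\qedhere
\]
\end{proof}

Let $N_0=2^{D+n}$ and $\eps_0=2^{-D-3}/N_0$. For a real measurable function $\beta$ and a cube $Q$, let $I(Q)=[t_-,t_+]$, where
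\begin{align*}
t_-&=\inf\{t:|Q\cap\{\beta\le t\}|\ge\eps_0|Q|\},\\
t_+&=\sup\{t:|Q\cap\{\beta\ge t\}|\ge\eps_0|Q|\},
\end{align*}
and put $\Osc(\beta,Q)=t_+-t_-$. Then $\beta\in I(Q)$ on $Q$ outside a set of measure at most $2\eps_0|Q|$. For $t_-<t<t_+$, the set $E=\{\beta>t\}$ satisfies \eqref{eq:cut} with $\eps=\eps_0$.

The next lemma is an integrated form of Lerner's formula \cite{Ler}; local oscillations were used for commutator lower bounds in \cite{LOR}. We include the proof because our cubes may be anisotropic.

\begin{lem}\label{lem:lerner}
For every cube $Q$ there are $c\in\R$, countably many cubes $Q_i$, and disjoint sets $F_i\subset Q_i\cap Q$ with $|F_i|\ge2^{-D-1}|Q_i|$, such that
\[
\int_Q|\beta-c|\le\sum_i\Osc(\beta,Q_i)|Q_i|.
\]
\end{lem}

\begin{proof}
Let $Q$ have radius $r$. The rectangles of generation $j\ge0$ are obtained by cutting the $i$th side of $Q$ into $2^{\lfloor ja_i\rfloor}$ equal parts. These partitions are nested, and a rectangle has at most $N_0$ children, all of equal measure. For $P$ of generation $j$ let $P^*$ be the concentric cube of radius $2^{1-j}r$. Then $P\subset P^*$ and $|P^*|\le2^D|P|$. Hence $B_P=\{x\in P:\beta(x)\notin I(P^*)\}$ has measure at most $|P|/(4N_0)$.

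Call successors of $P$ the maximal rectangles $P'\subset P$ with $|B_P\cap P'|>|P'|/(2N_0)$. Their total measure is at most $|P|/2$. On the remaining set $F_P\subset P$ we have $\beta\in I(P^*)$ a.e., by differentiation. Maximality gives $|B_P\cap P'|\le|P'|/2$. Since $|B_{P'}|\le|P'|/4$, the intervals $I(P^*)$ and $I((P')^*)$ intersect.

Let $\mathcal S$ consist of $Q$ and its iterated successors, and take $c\in I(Q^*)$. The sets $F_P$, $P\in\mathcal S$, are disjoint and cover almost all of $Q$. Following the chain of intersecting intervals, we get $|\beta-c|\le\sum_{P\in\mathcal S}\Osc(\beta,P^*)1_P$ a.e.\ on $Q$. Now integrate, and take the pairs $(P^*,F_P)$ as $(Q_i,F_i)$.
\end{proof}

The last lemma is an iterated form of Heinz's integral solution of the Sylvester equation; see \cite{BR}. The conjugation $e^{-zb}Te^{zb}$ in its proof is the one used for upper bounds in \cite{CRW}.

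\begin{lem}\label{lem:sep}
Let $\|T\|_{U,V}<\infty$, and let $b$ be bounded on $U\cup V$. Suppose that $\Re b\le t-\tau$ on one of the sets $U,V$ and $\Re b\ge t+\tau$ on the other, where $t\in\R$ and $\tau>0$. Then
\[
(2\tau)^k\sup_{|f|\le1_U,\,|g|\le1_V}|\langle Tf,g\rangle|\le\sup_{|f|\le1_U,\,|g|\le1_V}|\langle C_b^k(T)f,g\rangle|.
\]
\end{lem}

\begin{proof}
Replacing $b$ by $\pm(b-t)$ changes $C_b^k(T)$ at most by a sign. So we may assume that $\Re b\le-\tau$ on $U$ and $\Re b\ge\tau$ on $V$. Given $f,g$, put $f_z=e^{zb}f$ and $g_z=e^{-zb}g$ for $z\ge0$. Then $|f_z|\le e^{-\tau z}1_U$ and $|g_z|\le e^{-\tau z}1_V$. The function $\Psi(z)=\langle Tf_z,g_z\rangle$ is smooth, and
\[
\Psi^{(j)}(z)=(-1)^j\langle C_b^j(T)f_z,g_z\rangle .
\]
It decays exponentially together with its derivatives. Integration by parts gives
\[
\langle Tf,g\rangle=\frac1{(k-1)!}\int_0^\infty z^{k-1}\langle C_b^k(T)f_z,g_z\rangle\ud z,
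\]
and it remains to note that $\int_0^\infty z^{k-1}e^{-2\tau z}\ud z=(k-1)!\,(2\tau)^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $T$ be irreducible, and let $A$ be the constant of Definition \ref{def:irr} for $\eps=\eps_0$. Fix a bounded $S:L^p(\mu)\to L^q(\lambda)$ that agrees with $C_b^k(T)$ on test pairs. Since $C^k_{-ib}(T)=(-i)^kC_b^k(T)$, it suffices to show that
\[
\|\beta\|_{\nu,\alpha}^k\lesssim\|S\|,\qquad \beta=\Re b.
\]
Both ranges of exponents rely on the following local estimate.

\begin{prop}\label{prop:local}
For every cube $Q$ there is a test pair with $|f_Q|,|g_Q|\le1_{AQ}$ such that $\langle C_b^k(T)f_Q,g_Q\rangle\ge0$ and
\[
\Osc(\beta,Q)^k|Q|\lesssim\langle C_b^k(T)f_Q,g_Q\rangle .
\]
\end{prop}

\begin{proof}
We may assume that $\Osc(\beta,Q)>0$. Let $N=\lceil32A^{2D+4}\rceil$, and divide $I(Q)$ into $N$ intervals of length $2\tau=\Osc(\beta,Q)/N$. One of them has a midpoint $t$ with $|AQ\cap\{|\beta-t|<\tau\}|\le A^D|Q|/N$. For large $\Lambda$, the set
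\[
Z=AQ\cap\big(\{|\beta-t|<\tau\}\cup\{|b|>\Lambda\}\big)
\]
therefore has measure at most $2A^D|Q|/N$.

Apply Definition \ref{def:irr} to $E=\{\beta>t\}$ to get $U,V,f,g$. Replacing $f,g$ by $f1_{Z^c},g1_{Z^c}$ changes $\langle Tf,g\rangle$ by at most
\[
2A|Z|^{1/2}|AQ|^{1/2}\le2\sqrt2\,A^{D+1}N^{-1/2}|Q|\le\frac{|Q|}{2A}.
\]
Lemma \ref{lem:sep} applies to $U\setminus Z$ and $V\setminus Z$. It gives a test pair bounded by $1_{AQ}$ with $|\langle C_b^k(T)f_Q,g_Q\rangle|\ge(2\tau)^k|Q|/(4A)$. Finally, multiply $f_Q$ by a unimodular constant.
\end{proof}

\subsection{The case $p\le q$}
Proposition \ref{prop:local} and Lemma \ref{lem:weights} give, for every cube $Q$,
\[
\Osc(\beta,Q)^k|Q|\lesssim\|S\|\,\mu(AQ)^{1/p}\sigma(AQ)^{1/q'}\lesssim\|S\|\,\nu(Q)^{k(1+\alpha)}|Q|^{1-k}.
\]
That is, $\Osc(\beta,Q)|Q|\lesssim\|S\|^{1/k}\nu(Q)^{1+\alpha}$. We use this for the cubes of Lemma \ref{lem:lerner}. Since $\nu(Q_i)\lesssim\nu(F_i)$ and $\alpha\ge0$,
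\[
\int_Q|\beta-c|\lesssim\|S\|^{1/k}\sum_i\nu(F_i)^{1+\alpha}\le\|S\|^{1/k}\nu(Q)^{1+\alpha}.
\]
Thus $\beta\in L^1_{\loc}$, and $c$ can be replaced by $\langle\beta\rangle_Q$ at the cost of a factor $2$.

\subsection{The case $q<p$}
Put $s=-1/\alpha>1$, so that $1/p+1/q'=1-k/s$, and let
\[
\Theta(x)=\sup_{Q\ni x}\frac{\Osc(\beta,Q)}{\langle\nu\rangle_Q}.
\]
By Lemmas \ref{lem:weights} and \ref{lem:lerner},
\[
\int_Q|\beta-c|\lesssim\sum_i\frac{\Osc(\beta,Q_i)}{\langle\nu\rangle_{Q_i}}\nu(F_i)\le\int_Q\Theta\nu .
\]
The maximal operator with respect to the doubling measure $\nu\ud x$ is bounded on $L^s(\nu)$. Hence it suffices to prove that $\|\Theta\|_{L^s(\nu)}^k\lesssim\|S\|$.

We have $\int\Theta^s\nu\lesssim\sum_{j\in\Z}2^{js}\nu(\{\Theta>2^j\})$. By Vitali's lemma, a compact subset of the open set $\{\Theta>2^j\}$ is covered by the cubes $3Q$, $Q\in\mathcal F_j$, where $\mathcal F_j$ is a finite family of disjoint cubes with $\Osc(\beta,Q)>2^j\langle\nu\rangle_Q$. So we need only show that
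\begin{equation}\label{eq:Sigma}
\Sigma^{k/s}\lesssim\|S\|,\qquad \Sigma=\sum_j2^{js}\sum_{Q\in\mathcal F_j}\nu(Q),
\end{equation}
for any such families, with $j$ in a finite set. Note that $\Sigma=\int H\nu<\infty$, where $H=\sum_j2^{js}1_{\bigcup\mathcal F_j}$.

For $Q\in\mathcal F_j$ put
\[
x_{j,Q}=2^{js/p}G_Q(\nu/\mu)^{1/p},\qquad y_{j,Q}=2^{js/q'}G_Q(\nu/\sigma)^{1/q'}.
\]
By \eqref{eq:nu}, $x_{j,Q}y_{j,Q}=2^{j(s-k)}G_Q(\nu)^{1-k}\ge2^{j(s-k)}\langle\nu\rangle_Q^{1-k}$. Consequently
\[
2^{js}\nu(Q)\le x_{j,Q}y_{j,Q}\Osc(\beta,Q)^k|Q|.
\]
We apply Proposition \ref{prop:local} and, as in \cite{Hyt}, introduce independent random signs $\epsilon_{j,Q}$:
\begin{equation}\label{eq:random}
\begin{split}
\Sigma&\lesssim\sum_{j,Q}x_{j,Q}y_{j,Q}\langle Sf_Q,g_Q\rangle
=\mathbb E\Big\langle S\sum_{j,Q}\epsilon_{j,Q}x_{j,Q}f_Q,\sum_{j,Q}\epsilon_{j,Q}y_{j,Q}g_Q\Big\rangle\\
&\le\|S\|\,\Big\|\sum_{j,Q}x_{j,Q}1_{AQ}\Big\|_{L^p(\mu)}\Big\|\sum_{j,Q}y_{j,Q}1_{AQ}\Big\|_{L^{q'}(\sigma)}.
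\end{split}
\end{equation}
To estimate the first norm, let $h\ge0$. We use $G_Q(\nu/\mu)^{1/p}\le\langle(\nu/\mu)^{1/p}\rangle_Q$ and $\int_{AQ}h\le A^D|Q|\inf_QMh$, and then sum a geometric series:
\begin{align*}
\sum_{j,Q}x_{j,Q}\int_{AQ}h
&\lesssim\int\sum_j2^{js/p}1_{\bigcup\mathcal F_j}\,(\nu/\mu)^{1/p}Mh
\lesssim\int(H\nu)^{1/p}\mu^{-1/p}Mh\\
&\le\Sigma^{1/p}\|Mh\|_{L^{p'}(\mu^{1-p'})}\lesssim\Sigma^{1/p}\|h\|_{L^{p'}(\mu^{1-p'})}.
\end{align*}
By duality the $L^p(\mu)$ norm in \eqref{eq:random} is $\lesssim\Sigma^{1/p}$. The same argument with $(q',\sigma)$ in place of $(p,\mu)$ bounds the other norm by a multiple of $\Sigma^{1/q'}$. Thus $\Sigma\lesssim\|S\|\Sigma^{1-k/s}$, which is \eqref{eq:Sigma}.

\subsection{The converse}
Let $T$ be bounded on $L^2$, let $q<2<p$, and fix $\eps$. By rescaling, it suffices to treat the operators $T^Q$ and the sets $E$ that satisfy \eqref{eq:cut} in $Q_0$, with constants independent of $Q$ and $E$.

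Let $w=1+\rho$. Recall that $w^\gamma\in A_p$ for $-D<\gamma<D(p-1)$. Since $q<2<p$, we may take
\[
\mu=w^{Dp/2}\in A_p,\qquad\lambda=w^{-Dq/2}\in A_q,\qquad\sigma=w^{Dq'/2}.
\]
On $Q_0$ we have $M_\nu^\#1_E\gtrsim\eps$. The hypothesis therefore gives bounded, compactly supported $f,g$ with $\|f\|_{L^p(\mu)}=\|g\|_{L^{q'}(\sigma)}=1$ and
\begin{equation}\label{eq:conv}
|\langle C_{1_E}^k(T^Q)f,g\rangle|\ge c>0,
\end{equation}
where $c$ does not depend on $Q$ or $E$. Here
\begin{equation}\label{eq:ind}
C_{1_E}^k(T^Q)=1_ET^Q1_{E^c}+(-1)^k1_{E^c}T^Q1_E
\end{equation}
has norm at most $\|T\|$ on $L^2$.

Let $f_R=f1_{RQ_0\cap\{|f|\le R\}}$, and define $g_R$ likewise. Since $w^{-D/2}\in L^{2p/(p-2)}$ and $\mu\ge1$, H\"older's inequality gives $\|f\|_2\lesssim1$ and
\[
\|f-f_R\|_2\le\|w^{-D/2}1_{(RQ_0)^c}\|_{2p/(p-2)}+R^{1-p/2}.
\]
The right side tends to $0$ as $R\to\infty$. The same holds for $g$, with $q'>2$ in place of $p$. So for some $R$ independent of $Q$ and $E$, \eqref{eq:conv} holds for $f_R,g_R$ with $c/2$ in place of $c$. One of the two terms in \eqref{eq:ind} contributes at least $c/4$. The corresponding restrictions of $f_R/R$ and $g_R/R$ are the functions required in Definition \ref{def:irr}. \qed

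\section{Proof of Theorem \ref{thm:hom}}
Theorem \ref{thm:main} shows that (ii) implies (iii), and (iii) contains (iv). We prove that (i) implies (ii), and that (iv) fails when (i) does.

\subsection{The case of a spanning support}
For $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ define
\[
L_\varphi u=\langle K,\varphi\rangle u-(\varphi K)*u,\qquad
\ell_\varphi(\eta)=\langle K,\varphi\rangle-\wh{\varphi K}(\eta).
\]
Thus $L_\varphi u$ is the commutator of $u$ with convolution by $\varphi K$, applied to the constant $1$. As an operator on $u$, it has a compactly supported convolution kernel and the smooth bounded multiplier $\ell_\varphi$. We first show that finitely many such operators recover all but the low frequencies of $u$.

\begin{lem}\label{lem:ell}
Suppose that $\supp K$ spans $\R^n$, and let $\psi\in C_c^\infty(\R^n)$ equal $1$ near the origin. There are $\varphi_1,\dots,\varphi_J\in C_c^\infty(\R^n\setminus\{0\})$ and $m_1,\dots,m_J\in C^\infty(\R^n)$ such that
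\[
1-\psi=\sum_{j=1}^Jm_j\ell_{\varphi_j},\qquad|\partial^\gamma m_j(\eta)|\le C_\gamma(1+|\eta|)^{-|\gamma|}\quad\text{for all }\gamma .
\]
\end{lem}

\begin{proof}
For every $\eta\ne0$ there is $\varphi$ with $\ell_\varphi(\eta)\ne0$. Otherwise $(1-e^{-ix\cdot\eta})K=0$, so $x\cdot\eta\in2\pi\Z$ on $\supp K$. The support is invariant under $\delta_t$. For $x\in\supp K$, the continuous function $t\mapsto\delta_tx\cdot\eta$ thus takes values in $2\pi\Z$ and tends to $0$ as $t\to0$. Hence $\supp K\subset\eta^\perp$, contrary to the assumption.

For large frequencies we use the standard restriction that Euler's equation places on the wave front set (cf.\ \cite[Chapter VIII]{Hor}), in the following direct form. Write $ax=(a_1x_1,\dots,a_nx_n)$ and $X=ax\cdot\nabla$. Differentiating the homogeneity relation at $t=1$ gives $\langle K,X\phi\rangle=0$ for all test functions $\phi$. Let $\theta\in\mathbb S^{n-1}$. Since $x\mapsto ax$ is invertible, some $x_0\in\supp K$ has $\theta\cdot ax_0\ne0$. Choose an open ball $B\ni x_0$ and an open cone $\Gamma\ni\theta$ with $|\eta\cdot ax|\ge c|\eta|$ for $x\in B$ and $\eta\in\Gamma$. For $\varphi\in C_c^\infty(B)$ and $\eta\in\Gamma$, the choice $\phi=\varphi e^{-ix\cdot\eta}/(\eta\cdot ax)$ gives
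\[
\langle K,\varphi e^{-ix\cdot\eta}\rangle=\langle K,(R_\eta\varphi)e^{-ix\cdot\eta}\rangle,\qquad
R_\eta\varphi=-iX\Big(\frac{\varphi}{\eta\cdot ax}\Big).
\]
We iterate this $N$ times. Every $x$-derivative of $R_\eta^N\varphi$ is $O(|\eta|^{-N})$, and $K$ has finite order on $\supp\varphi$. Hence $\wh{\varphi K}$ decays faster than any power of $|\eta|$ in $\Gamma$. So do its derivatives, by the same argument for $x^\gamma\varphi$. Since $x_0\in\supp K$, we can choose $\varphi\in C_c^\infty(B)$ with $\langle K,\varphi\rangle=1$. Then $\ell_\varphi-1$ and all its derivatives decay rapidly in $\Gamma$.

Cover the sphere by finitely many of these cones. Take $R$ so large that the corresponding $|\ell_\varphi|$ is at least $1/2$ on each $\Gamma\cap\{|\eta|>R\}$. By the first paragraph, the compact set $\supp(1-\psi)\cap\{|\eta|\le2R\}$ is covered by finitely many open balls, on each of which some $\ell_\varphi$ has no zeros. Write $1-\psi=\sum_j\chi_j$, where each smooth $\chi_j$ is supported in one of these balls or truncated cones, and depends only on $\eta/|\eta|$ for large $|\eta|$. Let $\varphi_j$ be the test function attached to that set, and put $m_j=\chi_j/\ell_{\varphi_j}$.
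\end{proof}

We now verify Definition \ref{def:irr}. Since $T^Q=T$, it is enough to consider $Q=Q_0$. Fix $\eps$ and let $E$ satisfy \eqref{eq:cut}. The constants below may depend on $K$ and $\eps$, but not on $E$.

Put $u=1_E$ and $h=(u-\langle u\rangle_{Q_0})1_{Q_0}$. Then $|h|\le1$, $\int h=0$ and
\[
\langle u,h\rangle\ge\eps(1-\eps)|Q_0|\ge\eps .
\]
Fix $\psi_0\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and let $\psi=\psi_0(\cdot/\kappa)$. We have $\|\nabla(\check\psi*u)\|_\infty\le\kappa\|\nabla\check\psi_0\|_1$. So we can fix $\kappa>0$, independently of $E$, such that $|\langle\check\psi*u,h\rangle|\le\eps/2$. Apply Lemma \ref{lem:ell} to this $\psi$, and let $g_j$ be the image of $h$ under the transpose of $T_{m_j}$. A multiplier with the bounds in Lemma \ref{lem:ell} is bounded on $L^4$, and its kernel decays faster than any power at infinity \cite[Chapter VI]{St}. Therefore
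\begin{equation}\label{eq:gj}
\|g_j\|_4\lesssim1,\qquad|g_j(x)|\lesssim|x|^{-n-1}\quad(x\notin2Q_0).
\end{equation}

Let $d=\min_j\dist(0,\supp\varphi_j)$. Tile $\R^n$ by a grid of closed Euclidean cubes $P$ of diameter less than $d/4$. Since $L_{\varphi_j}$ is bounded on $L^2$ and has a compactly supported kernel,
\begin{equation}\label{eq:Lu}
\sup_P\|L_{\varphi_j}u\|_{L^2(P)}\lesssim1 .
\end{equation}
By \eqref{eq:gj}, the series $\sum_P\|g_j\|_{L^2(P)}$ converges, uniformly in $E$. We may thus apply the transpose of the identity in Lemma \ref{lem:ell} to $h$ and pair the result with $u$, tile by tile. This gives
\[
\Big|\sum_j\sum_P\langle L_{\varphi_j}u,1_Pg_j\rangle\Big|=|\langle u-\check\psi*u,h\rangle|\ge\frac\eps2 .
\]
The tiles outside a fixed finite collection contribute at most $\eps/4$. Hence there are an index $j$ and a tile $P$ in that collection with $|\langle L_{\varphi_j}u,1_Pg_j\rangle|\gtrsim1$. Next,
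\[
\|g_j1_{\{|g_j|>\Lambda\}}\|_2\le\Lambda^{-1}\|g_j\|_4^2\lesssim\Lambda^{-1}.
\]
By \eqref{eq:Lu} we may discard this part of $g_j$ for a fixed large $\Lambda$. Dividing by $\Lambda$, we obtain a function $g$ with
\[
|g|\le1_P,\qquad|\langle L_{\varphi_j}u,g\rangle|\gtrsim1 .
\]

It remains to return to $T$. Since $(\varphi_jK)*1=\langle K,\varphi_j\rangle$,
\[
L_{\varphi_j}u=1_E\cdot\big((\varphi_jK)*1_{E^c}\big)-1_{E^c}\cdot\big((\varphi_jK)*1_E\big).
\]
Split the functions under the convolutions into tiles $P'$. On $P$, only the tiles for which $P-P'$ meets $\supp\varphi_j$ contribute. There are boundedly many of them, and they satisfy $\dist(P,P')\ge d/2$. So for one such $P'$, and for $(U,V)$ equal to $(P'\setminus E,P\cap E)$ or $(P'\cap E,P\setminus E)$,
\[
|\langle(\varphi_jK)*1_U,1_Vg\rangle|\gtrsim1 .
\]
On $L^2(P')\times L^2(P)$ the form $T$ is convolution with $\varphi K$, where $\varphi=1$ near $P-P'$. Only finitely many pairs $(P',P)$ can occur, so $\|T\|_{U,V}\lesssim1$. With $e_\xi(x)=e^{ix\cdot\xi}$, Fourier inversion for $\varphi_j$ gives
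\[
\langle(\varphi_jK)*1_U,1_Vg\rangle=(2\pi)^{-n}\int\wh{\varphi_j}(\xi)\,\langle T(e_{-\xi}1_U),e_\xi1_Vg\rangle\ud\xi .
\]
As $\wh{\varphi_j}\in L^1$, some $\xi$ has $|\langle T(e_{-\xi}1_U),e_\xi1_Vg\rangle|\gtrsim1$. The sets $U,V$ lie in a fixed bounded set, so $T$ is irreducible.

\subsection{The case of a support in a hyperplane}
Suppose that $\supp K\subset\theta^\perp$ with $\theta\ne0$. Let $K'$ be a compactly supported distribution with support in $\theta^\perp$ and with bounded Fourier transform. Then $(x\cdot\theta)^NK'=0$ for large $N$. So $\wh{K'}$ is a bounded polynomial, hence a constant, on each line parallel to $\theta$. Convolution with $K'$ therefore commutes with multiplication by $e_{t\theta}$, for all $t\in\R$.

This applies to $K'=\varphi K$. If $T=T_m$, it also applies to $K'=\varphi\check m$ for every $\varphi\in C_c^\infty(\R^n)$. In both cases $T$ commutes with the non-constant bounded function $b=e_\theta$, so $C_b^k(T)=0$ and (iv) fails. In the second case we also get $m(\cdot+t\theta)=m$ for all $t$. Conversely, this invariance implies $(x\cdot\theta)\check m=0$, so that (i) fails. \qed

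\section{Proof of Theorem \ref{thm:cz}}
The dilations are now standard. If $K$ is an $\omega$-Calder\'on--Zygmund kernel, then the kernels of the operators $T^Q$ satisfy the same size and continuity estimates. By the Arzel\`a--Ascoli theorem, every sequence of them has a subsequence converging to a blow-up, which again satisfies these estimates.

\subsection{The case where no blow-up splits}
Suppose that $T$ is not irreducible. Then there are $\eps>0$, operators $T_j=T^{Q_j}$ and sets $E_j$ satisfying \eqref{eq:cut} in $Q_0$, such that the property in Definition \ref{def:irr} fails for $(T_j,Q_0,E_j)$ with $A=j$. Along a subsequence, the kernels of $T_j$ converge to a blow-up $K_\infty$, and $1_{E_j}\to u$ weak-$*$ in $L^\infty$. We have $0\le u\le1$ and $\eps\le\langle u\rangle_{Q_0}\le1-\eps$.

Let $B,B'$ be disjoint closed balls. The norms $\|T_j\|_{B,B'}$ are bounded, so for large $j$
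\[
|\langle T_j1_{B\setminus E_j},1_{B'\cap E_j}\rangle|+|\langle T_j1_{B\cap E_j},1_{B'\setminus E_j}\rangle|\le2|Q_0|/j .
\]
Tensor products of weak-$*$ convergent sequences converge weak-$*$. Letting $j\to\infty$ and varying the balls, we obtain
\[
K_\infty(x,y)u(x)(1-u(y))=K_\infty(x,y)(1-u(x))u(y)=0\quad\text{a.e.}
\]
Thus $u(x)=u(y)\in\{0,1\}$ for a.e.\ $(x,y)$ with $K_\infty(x,y)\ne0$. If $\{0<u<1\}$ has positive measure, then $K_\infty$ splits along any bounded subset of it of positive measure. Otherwise it splits along $\{u=1\}$. Both contradict the hypothesis.

\subsection{The case where a blow-up splits}\label{ss:split}
Let the kernels $K_j$ of $T_j=T^{Q_j}$ converge to $K_\infty$, which splits along $E$. Let $F$ be the set of points all of whose neighbourhoods meet both $E$ and $E^c$ in positive measure. It is closed, and it is non-empty because $\R^n$ is connected. After changing $E$ on a null set, $1_E$ is locally constant on $F^c$.

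If $K_\infty(x,y)\ne0$, then $K_\infty$ has no zeros on a product $B\times B'$ of balls around $x$ and $y$. Up to a null set, $B\cup B'$ must then lie in $E$ or in $E^c$. Hence
\begin{equation}\label{eq:F}
K_\infty(x,y)\ne0\quad\Longrightarrow\quad x,y\notin F\ \text{ and }\ 1_E(x)=1_E(y).
\end{equation}

Assume now the Dini condition, and fix $k$ and $p$. For a non-negative kernel $H(x,y)$, let $\|H\|_{\rm op}$ be the norm of its integral operator on $L^p$. Write $\Delta b(x,y)=|b(x)-b(y)|$. Take a smooth $\phi\ge0$ of integral $1$, supported in the open unit ball, and put $\phi_t=t^{-n}\phi(\cdot/t)$. Define
\[
v_N=\frac1N\sum_{i=1}^N\phi_{2^{-i}}*1_E,\qquad
\chi_N(x)=\min\Big\{1,\Big(2-\frac{\log|x|}N\Big)_+\Big\},\qquad b_N=\chi_Nv_N .
\]
The function $b_N$ is Lipschitz and compactly supported, with values in $[0,1]$. Since $b_N\to1_E$ in $L^1_{\loc}$, we have $\liminf_N\|b_N\|_{\BMO}>0$. We claim that
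\begin{equation}\label{eq:small}
\big\|\Delta b_N\,|K_\infty|\big\|_{\rm op}\to0\qquad(N\to\infty).
\end{equation}

We have $\Delta b_N\le\Delta\chi_N+\Delta v_N$ and $\Delta\chi_N(x,y)\le N^{-1}|\log(|x|/|y|)|$. The kernel $|\log(|x|/|y|)|\,|x-y|^{-n}$ is symmetric, and it maps $|y|^{-\gamma}$ to a finite multiple of $|x|^{-\gamma}$ for $0<\gamma<n$. It is thus bounded on $L^p$ by Schur's test, and $\chi_N$ contributes $O(1/N)$.

For $v_N$, let $d(x)=\dist(x,F)$ and $L\ge2$. We need only consider points with $K_\infty(x,y)\ne0$, and there $d(x),d(y)>0$. If $|x-y|>Ld(x)$, we compare $x$ with a nearest point of $F$. By \eqref{eq:F},
\[
|K_\infty(x,y)|\le\omega\big(d(x)/|x-y|\big)|x-y|^{-n}.
\]
This part of the operator is dominated pointwise by $C\sum_{i\ge0}\omega(2^{-i}/L)\,M$. The part where $|x-y|>Ld(y)$ has the same bound for its transpose. In the remaining part $|x-y|\le Ld_0$, where $d_0=\min\{d(x),d(y)\}$, and so $d(x)\le(1+L)d_0$. By \eqref{eq:F}, the terms of $v_N$ with $2^{-i}\le d_0$ take equal values at $x$ and $y$. Therefore
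\[
\Delta v_N(x,y)\lesssim\frac1N\sum_{2^{-i}>d_0}2^i|x-y|\lesssim\frac LN\,\frac{|x-y|}{d(x)} .
\]
Since $|x-y|\le Ld(x)$, this part is dominated by $CL^2N^{-1}M$. Altogether,
\[
\big\|\Delta v_N\,|K_\infty|\big\|_{\rm op}\lesssim\sum_{i\ge0}\omega(2^{-i}/L)+\frac{L^2}N .
\]
Letting first $N\to\infty$ and then $L\to\infty$ proves \eqref{eq:small}.

Next fix $N$. We show that $\|\Delta b_N\,|K_j-K_\infty|\|_{\rm op}\to0$ as $j\to\infty$. The region $|x-y|<t$ contributes $O(t)$, because $b_N$ is Lipschitz. The region $|x-y|>1/t$ contributes $O(t^{n/p}+t^{n/p'})$ by the inequalities of H\"older and Minkowski, because $x$ or $y$ must lie in $\supp b_N$. Both bounds are uniform in $j$. What remains is supported in a compact set off the diagonal, where $K_j\to K_\infty$ uniformly.

Finally, $C_{b_N}^k(T_j)$ is represented by the absolutely convergent integral operator with kernel $(b_N(x)-b_N(y))^kK_j(x,y)$. For an off-support form this is immediate. If $T$ is bounded on $L^2$, split $f$ and $g$ along a grid of cubes of side $t$. On a pair of cubes that touch or coincide, we may subtract from $b_N$ one of its values there. These pairs then contribute $O(t^k)\|f\|_2\|g\|_2$ in total. The other pairs are given by the kernel, and we let $t\to0$.

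Since $(\Delta b_N)^k\le\Delta b_N$, we can choose $j=j(N)$ so that $\|C_{b_N}^k(T_j)\|_{L^p\to L^p}\to0$. After rescaling, the symbols $b_N\circ\pi_{Q_j}^{-1}$ show that \eqref{eq:basic} fails for $T$. This proves (a).

\subsection{The case of H\"ormander kernels}
Fix an integer $J\ge c_0(2C_H+2)$. Let $Q=c+rQ_0$ and $E$ satisfy \eqref{eq:cut}, and put
\[
W=\{x:R<|x-c|<c_0^JR\},\qquad R=2\sqrt n\,r .
\]
Adding the lower bounds on $J$ annuli gives $\int_W|K(x,c)|\ud x\ge2C_H+2$. So one of the sets $W\cap E$ and $W\setminus E$, which we call $V$, satisfies $\int_V|K(x,c)|\ud x\ge C_H+1$. Let $U=Q\setminus E$ in the first case and $U=Q\cap E$ in the second. H\"ormander's condition gives
\[
\int_V\big|T1_U(x)-|U|K(x,c)\big|\ud x\le\int_U\int_W|K(x,y)-K(x,c)|\ud x\ud y\le C_H|U|.
\]
Hence $\int_V|T1_U|\ge|U|\ge\eps|Q|$. Take $f=1_U$, and $|g|\le1_V$ with $g\,T1_U=|T1_U|$ on $V$. These satisfy Definition \ref{def:irr}, and (b) follows. \qed

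\begin{rem}\label{rem:N1}
Under (N1) no blow-up splits. Indeed, by (N1) with $r=1$ and the size estimate, for each $y$ there are points $x_j$ with $1\le|x_j-y|\lesssim1$ and $|K_j(x_j,y)|\ge1/c_0$. Thus $K_\infty(\cdot,y)\not\equiv0$ for every $y$. A splitting would give $K_\infty(\cdot,y)\equiv0$ on the non-empty set $F$ of Section \ref{ss:split}, by \eqref{eq:F}, which did not use the Dini condition.

The converse is false. Let $n\ge2$, let $\zeta$ be smooth with $\zeta=1$ near $0$ and $\zeta=0$ on $[1/2,1]$, and put
\[
K(x,y)=\frac{x_1-y_1}{|x-y|^{n+1}}\,\zeta\Big(\frac{|x-y|}{|x|+|y|}\Big).
\]
This is an $\omega$-Calder\'on--Zygmund kernel with $\omega(t)=Ct$. Since $K(\cdot,0)=K(0,\cdot)=0$, neither $K$ nor its transpose satisfies (N1). Its blow-ups are its translates and the kernel $(x_1-y_1)|x-y|^{-n-1}$. If one of them split along a set $E$, then $F$ would be a single point by \eqref{eq:F}. So $F^c$ would be connected and $1_E$ would be constant a.e., which is impossible. Hence \eqref{eq:main} holds for this kernel.
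\end{rem}

\begin{thebibliography}{99}

\bibitem{BR} R. Bhatia and P. Rosenthal, \emph{How and why to solve the operator equation $AX-XB=Y$}, Bull. London Math. Soc. 29 (1997), 1--21.

\bibitem{BGLW} R. Bongers, Z. Guo, Ji Li and B. D. Wick, \emph{Commutators of Hilbert transforms along monomial curves}, arXiv:1909.02118.

\bibitem{Cal} A. P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. 57 (1976), 297--306.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) 103 (1976), 611--635.

\bibitem{GLW} W. Guo, J. Lian and H. Wu, \emph{The unified theory for the necessity of bounded commutators and applications}, J. Geom. Anal. 30 (2020), 3995--4035.

\bibitem{HLS} T. S. H\"anninen, E. Lorist and J. Sinko, \emph{Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting}, arXiv:2303.14855.

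\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Hyt} T. P. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. (9) 156 (2021), 351--391.

\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, \emph{Fractional Bloom boundedness and compactness of commutators}, arXiv:2207.01385.

\bibitem{J} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978), 263--270.

\bibitem{Ler} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. London Math. Soc. 42 (2010), 843--856.

\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Bloom weighted bounds for sparse forms associated to commutators}, arXiv:2306.17569.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{Commutators of singular integrals revisited}, Bull. London Math. Soc. 51 (2019), 107--119.

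\bibitem{LL} Jinsong Li and K. Li, \emph{Complex median method}, arXiv:2609.28088.

\bibitem{LMO} K. Li, H. Martikainen and T. Oikari, \emph{Curved commutators in the plane}, arXiv:2403.08338.

\bibitem{LZ} K. Li and Y. Zeng, \emph{Curved commutators in higher dimensions}, arXiv:2609.18613.

\bibitem{O1} T. Oikari, \emph{Lower bound of the parabolic Hilbert commutator}, arXiv:2109.07939.

\bibitem{O2} T. Oikari, \emph{On the $L^p$-to-$L^q$ boundedness and compactness of commutators along monomial curves}, arXiv:2304.00621.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{U} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. 30 (1978), 163--171.

\bibitem{WW} Y. Wen and H. Wu, \emph{Improvement to characterizations of BMO in terms of endpoint bounds for commutators and some counterexamples}, arXiv:2611.14012.

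\end{thebibliography}

\end{document}
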